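\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ldis}{d_\mathsf{L}}
\newcommand{\lball}{B_\mathsf{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathsf{I}}

\begin{document}

\title{A Short Proof of the Johnson-Type Bound\\ for Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Johnson-type bound of Hayashi and Yasunaga on the list size under insertions and deletions.
Earlier proofs treat received words of one special length and need a second argument for the other lengths.
We remove that argument by looking only at the first surviving symbols of each codeword, which always lie in a fixed initial segment of the received word.
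The bound then follows from one application of the Cauchy--Schwarz inequality, with no case distinction on the length.
The same choice shortens the proof of Yang's refinement of the bound.
\end{abstract}

\section{Introduction}

This note concerns codes that protect against insertions and deletions, a subject that goes back to Levenshtein~\cite{Lev66}.
A list decoder for such a code must report every codeword that could have produced the received word.
The basic question is how many such codewords there can be when only the minimum distance of the code is known.

In the Hamming metric, the standard answer is Johnson's bound~\cite{Joh62}.
Wachter-Zeh~\cite{WZ18} initiated the search for an analogue in the Levenshtein metric.
Hayashi and Yasunaga~\cite{HY20} found a gap in that argument and proved a corrected bound, which is their main theorem.
It underlies their binary codes for list decoding a $0.707$-fraction of insertions, as well as Yasunaga's Elias-type bound on code size~\cite{Yas24}.
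Liu, Tjuawinata, and Xing~\cite{LTX23} improved the bound for some parameters by representing each codeword in the list as a set of positions of the received word.
Recently, Yang~\cite{Yang26} chose such sets of equal size and obtained a constant-weight code.
This gives the simplest earlier proof that we know of.
It changes the length of the received word, builds the constant-weight code, and then quotes Johnson's bound.

We prove the theorem of~\cite{HY20} in full, without a reduction between lengths and without quoting any bound on codes.
Suppose that a codeword of length $n$ suffers at most $t_\I$ insertions and at most $t_\D$ deletions.
Then its \emph{first} $n-t_\D$ surviving symbols lie among the first $n-t_\D+t_\I$ positions of the received word, however long that word is.
It remains only to count the coincidences among these positions.
Our contribution is this choice of positions and the resulting proof; the bounds themselves are known.

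Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:bound} contains the whole proof.
Section~\ref{sec:discussion} examines the role of each step and compares the argument with the earlier ones.

\section{Preliminaries}\label{sec:pre}

We use the notation of~\cite{HY20}.
Words are taken over a finite alphabet $\Sigma$, and $[m]=\{1,\dots,m\}$.
The least number of insertions and deletions that turn $x$ into $y$ is the Levenshtein distance $\ldis(x,y)$.
If $x,y\in\Sigma^n$ have a common subsequence of length $s$, we can delete the other symbols of $x$ and insert the other symbols of $y$, so
\begin{equation}\label{eq:common}
  \ldis(x,y)\le 2(n-s).
\end{equation}

Throughout, $C\subseteq\Sigma^n$ is a code whose distinct codewords are at Levenshtein distance at least $d$, where $0<d\le 2n$.
The integers $t_\I\ge0$ and $0\le t_\D\le n$ bound the numbers of insertions and deletions made by the channel.
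The ball $\lball(v,t_\D,t_\I)$ consists of the words into which $v$ can be turned using at most $t_\D$ insertions and at most $t_\I$ deletions, that is, by undoing the channel.
The \emph{list} of a received word $v$ is $\mathcal{L}=\lball(v,t_\D,t_\I)\cap C$.
We abbreviate
\[
  w=n-t_\D,\qquad m=w+t_\I,\qquad a=n-d/2.
\]

\section{Upper Bound on List Size}\label{sec:bound}

As in~\cite{LTX23,Yang26}, we represent codewords by sets of positions of $v$.
The count that follows is the classical one of Johnson~\cite{Joh62} and Corr\'adi~\cite{Cor69}; see also~\cite[Lemma~2.1]{Juk11}.

\begin{lemma}\label{lem:sets}
For a received word $v$ of any length, there are $w$-element sets $S_c\subseteq[m]$, one for each $c\in\mathcal{L}$, such that $|S_c\cap S_{c'}|\le a$ whenever $c\ne c'$.
\end{lemma}

\begin{proof}
For each $c\in\mathcal{L}$, fix a way of turning $v$ into $c$ with at most $t_\D$ insertions and at most $t_\I$ deletions.
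At least $n-t_\D=w$ symbols of $c$ come from $v$.
Let $S_c$ be the positions in $v$ of the first $w$ of them.
At most $t_\I$ symbols of $v$ are deleted, so no element of $S_c$ exceeds $w+t_\I=m$.

For $c\ne c'$, the symbols of $v$ at the positions $S_c\cap S_{c'}$ form a common subsequence of $c$ and $c'$.
By~\eqref{eq:common}, $d\le 2(n-|S_c\cap S_{c'}|)$, that is, $|S_c\cap S_{c'}|\le a$.
\end{proof}

\begin{theorem}[{Hayashi and Yasunaga~\cite[Theorem~1]{HY20}}]\label{thm:bound}
Let $v$ be any word, and let $\ell=|\lball(v,t_\D,t_\I)\cap C|$.
If $(n-d/2)\,t_\I<(d/2-t_\D)(n-t_\D)$, then
\begin{equation}\label{eq:bound}
  \ell\le\frac{(d/2)(n+t_\I)}{(d/2-t_\D)(n-t_\D)-(n-d/2)\,t_\I}.
\end{equation}
\end{theorem}

\begin{proof}
The denominator equals $(w-a)w-a\,t_\I=w^2-am$ and is positive by hypothesis, so we may assume $\ell\ge1$.
Let $X_k$ be the number of $c\in\mathcal{L}$ with $k\in S_c$.
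By the Cauchy--Schwarz inequality and Lemma~\ref{lem:sets},
\begin{equation}\label{eq:count}
  (\ell w)^2=\Bigl(\sum_{k=1}^m X_k\Bigr)^2
  \le m\sum_{k=1}^m X_k^2
  = m\sum_{c,c'\in\mathcal{L}}|S_c\cap S_{c'}|
  \le m\bigl(\ell w+\ell(\ell-1)a\bigr).
\end{equation}
Dividing by $\ell$ and rearranging gives
\begin{equation}\label{eq:sharp}
  \ell\,(w^2-am)\le (w-a)\,m\le (d/2)(n+t_\I),
\end{equation}
where the last step uses $w-a=d/2-t_\D\le d/2$ and $0\le m\le n+t_\I$.
\end{proof}

\section{Discussion on the Bound}\label{sec:discussion}

Theorem~\ref{thm:bound} is the statement of~\cite{HY20}, with the denominator $n-d/2$ cleared from the hypothesis and with no condition on the length $N$ of $v$.
The first inequality in~\eqref{eq:sharp} also gives the sharper numerator $(d/2-t_\D)(n-t_\D+t_\I)$.
This numerator is proved in~\cite[Lemma~1]{HY20} for $N=m$, and in~\cite[Remark~1.4]{Yang26} for general $N$.

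It matters that $S_c$ consists of the \emph{first} $w$ positions.
An arbitrary choice gives only $S_c\subseteq[N]$, and $N$ may be as large as $m+t_\D$.
The count~\eqref{eq:count} would then produce the denominator $w^2-am-a\,t_\D$, which can be negative under the hypothesis of the theorem.

Lemma~\ref{lem:sets} also yields Yang's refinement directly.
Let $A(m,e,w)$ be the largest size of a binary code of length $m$, constant weight $w$, and Hamming distance at least $e$.

\begin{corollary}[{Yang~\cite[Theorem~1.3]{Yang26}}]\label{cor:yang}
If $t_\D<d/2$, then every received word satisfies
\[
  |\mathcal{L}|\le A(m,\,d-2t_\D,\,w)=A(m,\,d-2t_\D,\,t_\I).
\]
\end{corollary}

\begin{proof}
The indicator vectors of the sets $S_c$ have length $m$, weight $w$, and pairwise Hamming distance at least $2(w-a)=d-2t_\D>0$.
The equality follows by complementing all vectors.
\end{proof}

Conversely, every proof of Theorem~\ref{thm:bound} also proves Johnson's bound for constant-weight codes, as the construction in~\cite[Theorem~5.1]{Yang26} shows.
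Let $\mathcal{F}$ be a family of $n$-subsets of $[m]$ whose pairwise intersections have size at most $a<n$.
Write each set in increasing order to obtain a word over the alphabet $[m]$.
When one such word is turned into another, at most $a$ symbols survive, so their distance is at least $d=2(n-a)$.
All these words arise from $v=12\cdots m$ by $m-n$ deletions.
With $t_\D=0$ and $t_\I=m-n$, Theorem~\ref{thm:bound} therefore gives
\[
  |\mathcal{F}|\le\frac{(n-a)\,m}{n^2-am}\qquad\text{whenever } n^2>am,
\]
which is Johnson's bound.
The seven lines of the Fano plane, with $(n,m,a)=(3,7,1)$, attain equality.
Thus the count~\eqref{eq:count} is the usual proof of a special case that no argument can avoid, and Lemma~\ref{lem:sets} is all that is needed beyond it.

\subsection{Comparison with the proofs of~\cite{HY20} and~\cite{Yang26}}

Hayashi and Yasunaga first assume $N=m$.
They attach two sets to each codeword, one of positions in the codeword and one of positions in $v$.
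They bound each pairwise distance by four terms and sum these terms using two families of counters.
To reach the other lengths, they vary the two radii, check that the hypothesis is monotone in them, and optimize the numerator and the denominator separately.
The proof above has one set per codeword and one sum, and the radii stay fixed.

Yang's proof is the closest to ours and has three steps.
\begin{enumerate}
\item The received word is replaced by a word of length $m$~\cite[Lemma~3.1]{Yang26}.
For each of the cases $N<m$, $N>m$, and $N=m$, one verifies that no codeword leaves the list.
In the first two cases this requires composing edit sequences and recounting their insertions and deletions.
\item For $N=m$, sets of $w$ positions are chosen, and their indicator vectors are shown to be distinct and to form a constant-weight code~\cite[Lemma~3.2]{Yang26}.
\item Johnson's bound for constant-weight codes is quoted and applied~\cite[Remark~1.4]{Yang26}.
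\end{enumerate}
We keep the equal-size sets and the intersection estimate of the second step.
The first step disappears: taking the first $w$ positions has the effect of truncating or padding $v$, with no new word or edit sequence to construct and check.
The bound quoted in the third step is proved in~\eqref{eq:count} directly from the intersections, so the passage to Hamming distance and the check of distinctness are not needed for Theorem~\ref{thm:bound}.

The fact that a few edits move a symbol only a short distance is familiar, for example from Ukkonen's edit-distance algorithm~\cite{Ukk85}.
We are not aware of an earlier use of it in proving this bound.

\end{document}
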